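\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ma}{\mathbf}
\newcommand{\x}{\ma{x}}
\newcommand{\y}{\ma{y}}
\newcommand{\z}{\ma{z}}
\newcommand{\m}{\ma{m}}
\newcommand{\s}{\ma{s}}
\newcommand{\uu}{\ma{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ser}{\mathfrak{S}}
\newcommand{\Int}{\mathfrak{I}}
\newcommand{\M}{\mathfrak{M}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of a search bound for cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every non-zero integral cubic form $C$ in at least $17$ variables has a non-trivial integer zero of size $O(\|C\|^{200})$, with an absolute and effective constant.
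\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a non-zero form $F\in\Z[X_1,\ldots,X_n]$, write $\|F\|$ for the largest modulus of its coefficients. If $F$ has a non-trivial integer zero, let $\Lambda_n(F)$ be the least value of $\max_i|x_i|$ among such zeros. An effective bound for $\Lambda_n(F)$ reduces the equation $F=0$ to a finite search. For isotropic quadratic forms Cassels \cite{cassels} proved that $\Lambda_n(F)\le c_n\|F\|^{(n-1)/2}$.

For a cubic form $C$, a zero exists when $n\ge16$ by Davenport \cite{dav16}, when $n\ge14$ by Heath-Brown \cite{hb}, and when $n\ge 10$ by recent work of Bonolis, Browning, Glas and Wang \cite{bbgw}. Search bounds with small exponents were found by Pitman and by Schmidt for very large $n$, and bounds for $n=17$ go back to the theses of Elliott and Lloyd. This history is described by Browning, Dietmann and Elliott \cite{bde}, whose Theorem~2 states that
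\[
\Lambda_n(C)\le c\|C\|^{360000}\qquad(n\ge17).
\]
When $C=0$ has at most isolated ordinary singularities, their Theorem~1 gives the bound $c_{n,\varepsilon}\|C\|^{e_3(n)+\varepsilon}$, where
\[
e_3(n)=\begin{cases}
\frac{22n^3+107n^2-597n-432}{(n-2)(n-16)(n-9)},&\text{if $17\le n\le20$,}\\[3pt]
\frac{n^4+125n^3+1518n^2-7236n-4320}{32(n-2)(n-9)},&\text{if $n>20$.}
\end{cases}
\]
Bernert \cite{small} and Xiao and Li \cite{xl} reached $n\ge14$ by adding Heath-Brown's method to the same framework. The exponent in \cite{xl} is $71400$ for $n=17$ and $70932$ for $n\ge18$. Bernert also points out an error in the lower bound for the singular series in \cite{bde}, which affects the exponents obtained there.

Our purpose is to give a much simpler argument for $n\ge17$. It also yields a smaller exponent.

\begin{thm}\label{main}
There is an effectively computable absolute constant $c$ such that
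\[
\Lambda_n(C)\le c\|C\|^{200}
\]
for every non-zero cubic form $C\in\Z[X_1,\ldots,X_n]$ with $n\ge17$.
\end{thm}

This contains both search bounds of \cite{bde} as stated, because $e_3(n)>200$ for all $n\ge 17$. Indeed, the integer parts of $e_3(17),\ldots,e_3(20)$ are $1070$, $527$, $348$ and $260$, while for $n=20+t$ with $t\ge1$ we have
\[
32(n-2)(n-9)\big(e_3(n)-200\big)=t^4+205t^3+5018t^2+49884t+350960.
\]
We have not tried to optimise the exponent, and we do not treat $n\le16$.

Like its predecessors, the proof uses Davenport's form of the circle method. It differs from them in three places.

The first is the count of solutions to the bilinear equations produced by Weyl differencing. In \cite{bde}, an excess of solutions of size $H$ leads, through a study of Hessian minors, to a zero whose size involves the factor $H^{n(n-1)/2}$. This loss accounts for the notion of a $\psi$-good form and for the gap between the two theorems quoted above. We obtain a zero of size at most $2H$ in a few lines, by counting the critical values of a cubic polynomial.

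The second is the singular series. We need no sharp point counts over finite fields, such as the Lang--Weil estimate or the auxiliary Theorem~3 of \cite{bde}. Weyl's inequality and multiplicativity already show that the primes with small local density have a small product, and at those primes a crude bound is enough. A short lattice vector replaces Davenport's invariant $\Delta(C)$, and $p$-adic solubility is not needed as an input.

The third is the singular integral. Weighting the major arcs makes its integrand non-negative. We therefore need neither a non-singular real zero nor a quantitative Fourier inversion theorem.

The first two arguments appear to be new in this problem. Borrowed ideas are credited where they are used. Besides Poisson summation, Hensel's lemma, Minkowski's convex body theorem and the divisor bound, we quote only two classical results.

\smallskip
\noindent\emph{B\'ezout's inequality} \cite[Example 12.3.1]{fulton}. The common zero set in $\mathbb{C}^n$ of $n$ polynomials of degree at most $2$ has at most $2^n$ irreducible components.

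\smallskip
\noindent\emph{Warning's theorem} \cite{warning}, \cite[Theorem 6.11]{ln}. If a system of polynomials in $n$ variables over $\F_p$, whose degrees sum to at most $\delta<n$, has a common zero in $\F_p^n$, then it has at least $p^{n-\delta}$ of them.

\begin{notat}
For a real vector or number $\x$, we write $|\x|$ for the maximum norm and $\|\x\|$ for the distance in that norm to the nearest integer point. We put $e(t)=e^{2\pi it}$ and $\widehat g(\bxi)=\int g(\uu)e(-\bxi\cdot\uu)\dd\uu$. Sums and counts over vectors refer to integer vectors. All implied constants are absolute and effective.
\end{notat}

\section{Outline of the proof}

It suffices to treat $n=17$, since we may set the other variables equal to zero. (If the form then vanishes identically, we have $\Lambda_n(C)=1$.) Let $M=c_0\|C\|$, where $c_0\ge6n^3$ is a large absolute integer. No implied constant will depend on $c_0$, so we may assume that $M$ exceeds any absolute constant that arises.

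Define the symmetric trilinear form $T$ and the vector of bilinear forms $B$ by
\[
T(\x,\y,\z)=B(\x,\y)\cdot\z=\sum_{i,j,k}\frac{\partial^3C}{\partial X_i\partial X_j\partial X_k}\,x_iy_jz_k.
\]
They have integer coefficients, and
\begin{equation}\label{size}
T(\x,\x,\x)=6C(\x),\qquad |B(\x,\y)|\le M|\x||\y|,\qquad |C(\x)|\le M|\x|^3.
\end{equation}
The following result, proved in \S\ref{s:bil}, is valid for any $n$.

\begin{pro}\label{p:bil}
Let $H\ge1$, and suppose that $C$ has no integer zero with $0<|\x|\le2H$. Then
\[
\#\{(\x,\y):|\x|,|\y|\le H,\ B(\x,\y)=\ma0\}\le2^n(4H+1)^n.
\]
\end{pro}

We fix the parameters
\[
P=M^{200},\qquad R=M^{176},\qquad Z=M^{20},\qquad K=M^{17/8},
\]
and assume from now on, for a contradiction, that
\begin{equation}\label{hyp}
C(\x)\ne0\quad\text{for all $\x\in\Z^n$ with $0<|\x|\le2P$.}
\end{equation}
Fix a smooth function $w:\R^n\to[0,1]$ that is supported in $|\uu|\le\frac12$ and equals $1$ for $|\uu|\le\frac14$. Put
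\[
S(\al;X)=\sum_{\x}w(\x/X)e(\al C(\x)),\qquad S(\al)=S(\al;P).
\]
By orthogonality and \eqref{hyp},
\begin{equation}\label{one}
\int_0^1S(\al)\dd\al=1.
\end{equation}

The major arcs consist of the points $\al=a/q+\gamma P^{-3}$ of $\R/\Z$ with $0\le a<q\le R$, $\gcd(a,q)=1$ and $|\gamma|\le Z$. They are disjoint since $2ZP^{-3}<R^{-2}$. Let $\Phi(\al)=1-|\gamma|/Z$ at such a point, and let $\Phi(\al)=0$ elsewhere. Finally, put
\[
S_{a,q}=\sum_{\ma r\bmod q}e\Big(\frac{aC(\ma r)}q\Big),\qquad
A(q)=\sum_{\substack{0\le a<q\\ \gcd(a,q)=1}}\frac{S_{a,q}}{q^n},\qquad
\Ser=\sum_{q\le R}A(q).
\]
Under \eqref{hyp} we shall prove the next three results, in \S\ref{s:minor}, \S\ref{s:major} and \S\ref{s:ss} respectively.

\begin{pro}\label{p:minor}
We have
\[
\int_0^1|S(\al)|(1-\Phi(\al))\dd\al\ll M^{-19}P^{n-3}.
\]
\end{pro}

\begin{pro}\label{p:major}
There is a positive number $\Int\gg M^{-1}$ such that
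\[
\int_0^1S(\al)\Phi(\al)\dd\al=\Ser\Int P^{n-3}+O(1).
\]
\end{pro}

\begin{pro}\label{p:ss}
The sum $\Ser$ is positive, and $\Ser\gg M^{-33/2}$.
\end{pro}

Together these show that the integral in \eqref{one} equals
\[
\big(\Ser\Int+O(M^{-19})\big)P^{14}\gg M^{-35/2}P^{14}.
\]
This exceeds $1$ when $c_0$ is large. Hence \eqref{hyp} is false and $\Lambda_n(C)\le2(c_0\|C\|)^{200}$, which is Theorem~\ref{main}.

\section{Bilinear equations}\label{s:bil}

We prove Proposition~\ref{p:bil}. The sum $\s=\x+\y$ takes at most $(4H+1)^n$ values. Fix one of them and consider the polynomial
\[
f(\x)=3T(\x,\x,\s)-2T(\x,\x,\x),\qquad\text{for which}\qquad\nabla f(\x)=6B(\x,\s-\x).
\]
It is enough to show that $f$ has at most $2^n$ integer critical points with $|\x|\le H$.

By B\'ezout's inequality, the set $\{\x\in\mathbb{C}^n:\nabla f(\x)=\ma0\}$ has at most $2^n$ irreducible components. On each component $f$ is constant, since its differential vanishes on the smooth locus, which is connected and dense. Thus $f$ has at most $2^n$ critical values.

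Suppose that $\x,\x'$ are integer critical points with $|\x|,|\x'|\le H$ and $f(\x)=f(\x')$. The polynomial
\[
t\mapsto f\big(\x+t(\x'-\x)\big)-f(\x)
\]
has degree at most $3$ and has double zeros at $t=0$ and $t=1$, so it vanishes identically. Its coefficient of $t^3$ is $-12C(\x'-\x)$. Since $|\x'-\x|\le2H$, the hypothesis forces $\x=\x'$. Each critical value therefore accounts for at most one of our points, and the proposition follows.

The last step is the classical proof that a cubic hypersurface contains the line through any two of its singular points. See Dietmann and Wooley \cite[Lemma 2.2]{dw} for a recent use of that fact.

\section{The minor arcs}\label{s:minor}

The method of this section is Davenport's \cite[Chapters 12 and 13]{dav}. We begin with a version of his shrinking lemma. The idea of proving it by an isotropic subspace is due to Bernert \cite{shrink}.

\begin{lemma}\label{l:shrink}
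Let $G$ be a real symmetric $n\times n$ matrix, let $\bxi\in\R^n$, and let $1\le H\le X\le Y$ with $Y>2$. Then the number of $(\y,\m)\in\Z^{2n}$ with $|\y|\le X$ and $|G\y-\m-\bxi|\le1/Y$ is
\[
\ll\Big(\frac XH\Big)^n\#\Big\{\y:|\y|\le H,\ \|G\y\|\le\frac H{XY}\Big\}.
\]
\end{lemma}

\begin{proof}
The affine map $(\y,\m)\mapsto(\y/X,\,Y(G\y-\m-\bxi))$ sends the pairs in question into $[-1,1]^{2n}$. Cut this cube into $O(1)$ cubes of side $1/(2n)$, and consider the pairs sent to one of them. If $(\y,\m)$ and $(\y',\m')$ are each a difference of two such pairs, then by the symmetry of $G$
\[
|\y\cdot\m'-\y'\cdot\m|=|\y'\cdot(G\y-\m)-\y\cdot(G\y'-\m')|\le2n\cdot\frac X{2n}\cdot\frac1{2nY}<1.
\]
The left side is an integer, so it is zero. The differences therefore span an isotropic subspace for the standard symplectic form on $\R^{2n}$, and this has dimension at most $n$.

It follows that the images of our pairs lie in an affine subspace of dimension at most $n$, as well as in $[-1,1]^{2n}$. We can thus divide the pairs into $O((X/H)^n)$ classes whose images have diameter at most $H/X$. Subtracting one member of a class from every member gives distinct pairs $(\y,\m)$ with $|\y|\le H$ and $|G\y-\m|\le H/(XY)<\frac12$. In such a pair $\y$ determines $\m$, and the lemma follows.
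\end{proof}

\begin{lemma}\label{l:weyl}
Let $1\le H\le P\le X$ and $\al\in\R$. Suppose that no integer $q$ with $1\le q\le MH^2$ satisfies $\|q\al\|\le H^2X^{-3}$. Then
\[
S(\al;X)\ll X^nH^{-n/4}.
\]
\end{lemma}

\begin{proof}
The second difference $C(\z+\x+\y)-C(\z+\x)-C(\z+\y)+C(\z)$ equals $B(\x,\y)\cdot\z$ plus terms independent of $\z$. Squaring twice, with Cauchy's inequality in between, gives
\[
|S(\al;X)|^4\ll X^n\sum_{|\x|,|\y|\le X}\Big|\sum_{\z}w_{\x,\y}(\z/X)\,e\big(\al B(\x,\y)\cdot\z\big)\Big|,
\]
where $w_{\x,\y}$ is the product of $w$ and three of its translates. Integration by parts shows that $\widehat w_{\x,\y}(\bxi)\ll(1+|\bxi|)^{-n-1}$, uniformly in $\x$ and $\y$. By Poisson summation,
\[
|S(\al;X)|^4\ll X^{2n}\sum_{|\x|,|\y|\le X}\ \sum_{\m}\big(1+X|\al B(\x,\y)-\m|\big)^{-n-1}.
\]

Fix $\x$, and let $G$ be the symmetric matrix with $G\y=\al B(\x,\y)$. Every pair $(\y,\m)$ satisfies $|G\y-\m-\ma k/X|\le1/X$ for some $\ma k\in\Z^n$, and its term is then $O((1+|\ma k|)^{-n-1})$. Apply Lemma~\ref{l:shrink} with $Y=X$ and $\bxi=\ma k/X$, and sum over $\ma k$ and $\x$. This gives
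\[
|S(\al;X)|^4\ll\frac{X^{3n}}{H^n}\,\#\{(\x,\y):|\x|\le X,\ |\y|\le H,\ \|\al B(\x,\y)\|\le HX^{-2}\}.
\]
Now fix $\y$ and apply the lemma to $\x$, with $Y=X^2/H$ and $\bxi=\ma0$. We obtain
\[
|S(\al;X)|^4\ll\frac{X^{4n}}{H^{2n}}\,\#\{(\x,\y):|\x|,|\y|\le H,\ \|\al B(\x,\y)\|\le H^2X^{-3}\}.
\]
The coordinates of $B(\x,\y)$ are integers of modulus at most $MH^2$, so by hypothesis they vanish for every pair counted here. By Proposition~\ref{p:bil} and \eqref{hyp} there are $O(H^n)$ such pairs.
\end{proof}

\begin{lemma}\label{l:A}
For $q\le R^2$ we have $A(q)\ll Kq^{-9/8}$.
\end{lemma}

\begin{proof}
For $q\le2M$ this follows from $|A(q)|\le q$. Otherwise put $H=(q/2M)^{1/2}$, which lies in $[1,P]$. If $\gcd(a,q)=1$, then $\|q'a/q\|\ge1/q$ for $1\le q'\le MH^2=q/2$. Hence Lemma~\ref{l:weyl} applies to $\al=a/q$ for all large $X$. Splitting into residue classes modulo $q$ gives Riemann sums, so that
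\[
\lim_{X\to\infty}X^{-n}S(a/q;X)=q^{-n}S_{a,q}\,\widehat w(\ma0).
\]
Thus $q^{-n}S_{a,q}\ll H^{-17/4}\ll Kq^{-17/8}$, and we sum over $a$.
\end{proof}

We now prove Proposition~\ref{p:minor}. Let $\M(H)$ be the union over $1\le q\le MH^2$ of the sets
\[
\{\al\in\R/\Z:\|q\al\|\le H^2P^{-3}\}.
\]
Each of these has measure at most $2H^2P^{-3}$. Its points lie within $H^2/(qP^3)$ of a fraction with denominator dividing $q$, so they satisfy $1-\Phi(\al)\le H^2/(qZ)$ if $q\le R$. For $q>R$ we use $1-\Phi(\al)\le1$. Hence
\[
\int_{\M(H)}(1-\Phi(\al))\dd\al\ll\frac{H^4}{P^3}\Big(\frac{\log R}Z+M\,\ma1_{H^2>R/M}\Big).
\]

Let $H$ run through the numbers $1,2,4,\ldots$ not exceeding $P$. If $H$ is the first of them with $\al\in\M(H)$, then $S(\al)\ll P^nH^{-17/4}$. This is trivial for $H=1$, and otherwise it is Lemma~\ref{l:weyl} applied with $H/2$. If there is no such $H$, the same lemma gives $S(\al)\ll P^{n-17/4}$. Summing over $H$, we find that
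\[
\int_0^1|S(\al)|(1-\Phi(\al))\dd\al\ll P^{n-3}\Big(\frac{\log R}Z+M\Big(\frac MR\Big)^{1/8}+P^{-5/4}\Big)\ll M^{-19}P^{n-3}.
\]

\section{The major arcs}\label{s:major}

Here we prove Proposition~\ref{p:major}. Let $\al=a/q+\gamma P^{-3}$ lie on a major arc, and put $g_\gamma(\uu)=w(\uu)e(\gamma C(\uu))$. Poisson summation in each residue class modulo $q$ gives
\[
S(\al)=\frac{P^n}{q^n}\sum_{\m}\widehat g_\gamma\Big(\frac{P\m}q\Big)\sum_{\ma r\bmod q}e\Big(\frac{aC(\ma r)+\m\cdot\ma r}q\Big).
\]
Take $k=1200$. The derivatives of $g_\gamma$ of order $k$ are $O((MZ)^k)$, so for $\m\ne\ma0$
\[
\widehat g_\gamma(P\m/q)\ll\Big(\frac{MZR}{P|\m|}\Big)^k=M^{-3k}|\m|^{-k}\le P^{-n}|\m|^{-k}.
\]
Therefore $S(\al)=P^nq^{-n}S_{a,q}\,\widehat g_\gamma(\ma0)+O(1)$. On multiplying by $\Phi(\al)$ and integrating, we obtain the formula in the proposition, with
\[
\Int=\int_{-Z}^Z\Big(1-\frac{|\gamma|}Z\Big)\widehat g_\gamma(\ma0)\dd\gamma
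=Z\int_{\R^n}w(\uu)\Big(\frac{\sin\pi ZC(\uu)}{\pi ZC(\uu)}\Big)^2\dd\uu.
\]
The last integrand is non-negative, whence
\begin{equation}\label{vol}
\Int\gg Z\operatorname{meas}\big\{\uu\in\R^n:|\uu|\le\tfrac14,\ |C(\uu)|\le\tfrac1{2Z}\big\}.
\end{equation}

We bound this volume using only the oddness of $C$ and the size of its gradient, in the spirit of Schmidt's treatment of the singular integral \cite{schmidt}. Choose $\uu$ uniformly at random in the cube $Q=[-\frac18,\frac18]^n$, and travel from $\uu$ to $-\uu$ along $n$ segments, the $i$th of which reverses the sign of the $i$th coordinate. Since $C(-\uu)=-C(\uu)$, one of the segments contains a zero of $C$. The $n-1$ coordinates that stay fixed along the $i$th segment are uniformly distributed. Hence, for some $i$, a proportion at least $1/n$ of the lines through $Q$ parallel to the $i$th axis contain a zero of $C$ in $Q$.

By \eqref{size} we have $|\nabla C(\uu)|=\frac12|B(\uu,\uu)|\le M$ for $|\uu|\le1$. So on each of these lines, all points within $1/(2MZ)$ of the zero belong to the set in \eqref{vol}. That set therefore has measure $\gg1/(MZ)$, and $\Int\gg M^{-1}$.

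\section{Cubic forms modulo prime powers}\label{s:local}

For an integral cubic form $F$ in $n$ variables, put
\[
\sigma_F(q)=q^{1-n}\#\{\x\bmod q:F(\x)\equiv0\bmod q\}.
\]
Call a positive integer $D$ \emph{admissible} for $F$ if there is a lattice $\Gamma\subseteq\Z^n$ of index at most $D^3$ such that $D\mid F(\x)$ for all $\x\in\Gamma$. The next lemma uses the descent of Davenport \cite[Chapter 18]{dav}, which was applied to local densities in \cite[\S7]{bde}.

\begin{lemma}\label{l:local}
Let $p$ be a prime and let $k\ge0$. There is an integer $\ell$ with $0\le\ell\le k$ such that $p^\ell$ is admissible for $F$ and
\[
\sigma_F(p^k)\ge p^{-4-2\ell}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$, for all $F$ at once. The case $k=0$ is trivial, so let $k\ge1$.

Suppose first that $F$ has a zero modulo $p$ at which some partial derivative $\partial_iF$ takes a value $b\not\equiv0$. By Warning's theorem, the system $F\equiv0$, $\partial_iF\equiv b$ has at least $p^{n-5}$ solutions modulo $p$. By Hensel's lemma, each lifts to $p^{(k-1)(n-1)}$ zeros of $F$ modulo $p^k$. Thus $\sigma_F(p^k)\ge p^{-4}$, and we take $\ell=0$.

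Otherwise $\nabla F$ vanishes modulo $p$ wherever $F$ does. The identity
\[
F(\x+\y)=F(\x)+\y\cdot\nabla F(\x)+\x\cdot\nabla F(\y)+F(\y)
\]
then shows that $\{\x\in\Z^n:p\mid F(\x)\}$ is a lattice containing $p\Z^n$. Write it as $U\Z^n$. By Warning's theorem its index $|\det U|$ is at most $p^3$. The form $F(U\x)$ and its gradient vanish modulo $p$ at every integer point. Evaluating them at the unit vectors, and at sums of two unit vectors, shows that every coefficient of $F(U\x)$ is divisible by $p$. So $F_1(\x)=p^{-1}F(U\x)$ is an integral cubic form.

The integer solutions of $p^k\mid F(\x)$ are exactly the vectors $U\y$ with $p^{k-1}\mid F_1(\y)$. Comparing densities in $\Z^n$ gives
\[
\sigma_F(p^k)=\frac p{|\det U|}\,\sigma_{F_1}(p^{k-1})\ge p^{-2}\sigma_{F_1}(p^{k-1}).
\]
If the exponent $\ell_1$ and the lattice $\Gamma_1$ serve for $F_1$ and $k-1$, then $\ell_1+1$ and $U\Gamma_1$ serve for $F$ and $k$.
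\end{proof}

The absence of small zeros limits this descent at all primes simultaneously.

\begin{lemma}\label{l:D}
Let $D_1,\ldots,D_t\le R$ be pairwise coprime and admissible for $C$. Then $D_1\cdots D_t\le K$.
\end{lemma}

\begin{proof}
If not, some partial product $D$ satisfies $K<D\le KR$. Intersecting the corresponding lattices shows that $D$ is admissible. By Minkowski's theorem there is a non-zero $\x\in\Z^n$ with $D\mid C(\x)$ and $|\x|\le D^{3/17}\le P$. Since $D>M^{17/8}$, we have $|C(\x)|\le MD^{9/17}<D$. Hence $C(\x)=0$, contrary to \eqref{hyp}.
\end{proof}

\section{The truncated singular series}\label{s:ss}

It remains to prove Proposition~\ref{p:ss}. Write $\sigma=\sigma_C$. By orthogonality, $\sigma(q)=\sum_{r\mid q}A(r)$. The function $\sigma$ is multiplicative by the Chinese remainder theorem, so $A$ is real and multiplicative. Let $L=\operatorname{lcm}(1,\ldots,R)$ and put
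\[
W=\sum_{q\mid L}|A(q)|,\qquad E=\sum_{q\mid L,\ q>R}|A(q)|.
\]
Then
\begin{equation}\label{approx}
|\Ser-\sigma(L)|\le E.
\end{equation}
As in \cite[\S7]{bde}, moduli beyond the range of Lemma~\ref{l:A} are handled by factorisation.

\begin{lemma}\label{l:tail}
We have $W\ll K$ and $E\ll M^{-71/4}$.
\end{lemma}

\begin{proof}
Every prime power dividing $L$ is at most $R$. So each divisor $q>R$ of $L$ can be written as $q_1q_2$, with $\gcd(q_1,q_2)=1$ and $R<q_1\le R^2$. By Lemma~\ref{l:A},
\[
E\le W\sum_{R<q_1\le R^2}|A(q_1)|\ll WKR^{-1/8}.
\]
In particular $E\le W/2$, as $M$ is large. The same lemma gives $W-E\ll K$. Hence $W\ll K$ and $E\ll K^2R^{-1/8}=M^{-71/4}$.
\end{proof}

For each prime $p\le R$, let $p^k$ be the exact power of $p$ dividing $L$, and put
\[
\sigma_p=\sigma(p^k),\qquad a_p=\sum_{j=1}^k|A(p^j)|.
\]
Thus
\[
\sigma(L)=\prod_{p\le R}\sigma_p,\qquad W=\prod_{p\le R}(1+a_p),\qquad\sigma_p\ge1-a_p.
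\]
Let $d$ be the product of the primes $p\le R$ with $a_p>\frac12$, and let $\omega(d)$ be their number.

\begin{lemma}\label{l:d}
We have $d\ll M^2$.
\end{lemma}

\begin{proof}
By multiplicativity and Lemma~\ref{l:A},
\[
2^{-\omega(d)}\le\prod_{p\mid d}a_p\le\sum_{q\mid L,\ d\mid q}|A(q)|\le E+O(Kd^{-9/8}).
\]
Since $(1+a_p)^2>2$ for $p\mid d$, we have $2^{\omega(d)}\le W^2\ll M^{17/4}$. Lemma~\ref{l:tail} therefore shows that $E\le\frac12\cdot2^{-\omega(d)}$. It follows from the divisor bound that
\[
d^{9/8}\ll2^{\omega(d)}K\ll d^{1/16}M^{17/8},
\]
which gives the lemma.
\end{proof}

If $p\nmid d$, then $a_p\le\frac12$ and so $\sigma_p\ge1-a_p\ge(1+a_p)^{-2}$. These primes contribute at least $W^{-2}$ to the product $\sigma(L)$. If $p\mid d$, then Lemma~\ref{l:local} gives $\sigma_p\ge p^{-4-2\ell(p)}$, where $p^{\ell(p)}\le R$ is admissible for $C$. By Lemma~\ref{l:D} we have $\prod_{p\mid d}p^{\ell(p)}\le K$. Lemmas~\ref{l:tail} and~\ref{l:d} now yield
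\[
\sigma(L)\ge W^{-2}d^{-4}K^{-2}\gg K^{-4}M^{-8}=M^{-33/2}.
\]
Since $E\ll M^{-71/4}$ and $M$ is large, \eqref{approx} shows that $\Ser\ge\frac12\sigma(L)$. This proves Proposition~\ref{p:ss}, and with it Theorem~\ref{main}.

\end{document}
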